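\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Integral Hodge classes]{Integral Hodge classes on uniruled K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integral Hodge conjecture, formulated with Chern classes of coherent sheaves, for all uniruled compact K\"ahler threefolds. This extends a theorem of Voisin from the projective case. The corresponding theorem for projective threefolds with trivial canonical bundle does not extend: it fails on a complex torus for which the rational statement holds.
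\end{abstract}
\maketitle

\section{Introduction}
An integral Hodge class of degree $2p$ on a compact K\"ahler manifold $X$ is a class in $H^{2p}(X,\Z)$ whose image in $H^{2p}(X,\C)$ has type $(p,p)$. These classes form a group $\Hdg^{2p}(X,\Z)$. When $X$ is projective, the integral Hodge conjecture asks whether this group is generated by classes of subvarieties. On a threefold only the case $p=2$ is at issue, because of the Lefschetz theorem on $(1,1)$ classes.

The answer depends on the position of $X$ in the birational classification. Koll\'ar \cite{Ko} found counterexamples of general type, and Benoist-Ottem \cite{BO} found counterexamples of Kodaira dimension zero. On the other hand, Voisin \cite{V2} proved the conjecture for projective threefolds which are uniruled or Calabi-Yau. By work of Grabowski \cite{Gr} and Totaro \cite{To} it holds for all projective threefolds with trivial canonical bundle.

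If $X$ is not projective, subvarieties are not enough even with rational coefficients, as observed by Zucker \cite{Zu}. For a uniruled example, take $X=S\times\PP^1$, where $S$ is a $K3$ surface without curves which carries a nontrivial line bundle $L$. The product of $c_1(L)$ with the class of $S\times\{0\}$ is a Hodge class, and none of its nonzero multiples is the class of a $1$-cycle. The standard remedy, see \cite{V1}, is to use Chern classes of coherent sheaves, which are defined in integral cohomology by Atiyah-Hirzebruch \cite{AH} and are Hodge classes. Let
$$A(X)\subset\Hdg^4(X,\Z)$$
be the subgroup generated by the second Chern classes of all coherent sheaves on the threefold $X$. It contains the class $[\Gamma]=-c_2(\OO_\Gamma)$ of every irreducible curve $\Gamma$, and when $X$ is projective it is exactly the group of classes of $1$-cycles. It is therefore natural to ask whether the positive results above hold in the K\"ahler category:

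\begin{question}\label{q}
Let $X$ be a compact K\"ahler threefold which is uniruled, or which has trivial canonical bundle. Is $A(X)=\Hdg^4(X,\Z)$?
\end{question}

The proofs in \cite{V2,To} vary the Hodge structure of very ample surfaces in $X$, so they do not apply to non-projective manifolds, and as far as we know neither case of Question \ref{q} has been treated before. In dimension $4$, Voisin \cite{V1} constructed complex tori with rational Hodge classes that do not come from coherent sheaves.

We answer both cases of the question. For uniruled threefolds the answer is yes, and a single sheaf of rank two is enough.

\begin{theorem}\label{main}
Let $X$ be a uniruled compact K\"ahler threefold. For every $\gamma\in\Hdg^4(X,\Z)$ there are a reflexive sheaf $V$ of rank two and a $1$-cycle $Z$ with integer coefficients on $X$ such that
\begin{equation}\label{dec}
\gamma=c_2(V)+[Z].
\end{equation}
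In particular $A(X)=\Hdg^4(X,\Z)$.
\end{theorem}

For trivial canonical bundle the answer is no.

\begin{theorem}\label{torus}
There is a complex torus $T$ of dimension $3$ with
$$\Hdg^4(T,\Z)/A(T)\cong\Z/2.$$
\end{theorem}

Our torus carries a unimodular $(1,1)$ class $\theta$ of signature $(2,1)$, and the missing class is $\theta^2/2$. For comparison, on the Jacobian of a curve of genus $3$, where $\theta$ is definite, $\theta^2/2$ is the class of the curve.

To describe the proof of Theorem \ref{main}, let us call {\em conic bundle} a surjective holomorphic map $f:X\to S$ from a compact complex threefold to a compact complex surface, both smooth and connected, whose general fiber is $\PP^1$. We do not ask that $f$ be flat. Away from a proper analytic subset $C\subset S$ the map $f$ is a holomorphic $\PP^1$-bundle, and the obstruction to lifting its structure group from $PGL_2(\C)$ to $SL_2(\C)$ is the Stiefel-Whitney class
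$$w(f)\in H^2(S\backslash C,\Z/2).$$
As in \cite{HP} and \cite[Section 2]{TZ}, the maximal rationally connected (MRC) fibration shows that a non-projective uniruled K\"ahler threefold is bimeromorphic to a conic bundle. A Hodge class $\gamma$ pushes forward to the first Chern class of a line bundle $L$ on $S$, and we will see that $L$ determines $\gamma$ up to $1$-cycles. The product $c_1(X)\cdot f^*c_1(L)$ pushes forward to $2c_1(L)$, so the problem is to divide by $2$, even though $L$ need not come from a divisor and $f$ need not have a meromorphic section. We do this with the help of a second conic bundle $f':X'\to S$ with $w(f')=w(f)+c_1(L)$. The sheaf $V$ is then the direct image of a line bundle on a resolution of $X\times_SX'$. The second conic bundle is provided by the following result.

\begin{theorem}\label{conic}
Let $S$ be a non-algebraic compact K\"ahler surface, $C\subset S$ a proper analytic subset, and $u\in H^2(S\backslash C,\Z/2)$. After enlarging $C$ and restricting $u$, there is a conic bundle $f':X'\to S$, smooth over $S\backslash C$, with $w(f')=u$.
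\end{theorem}

This is an analytic counterpart of the fact that a Brauer class of period $2$ over the function field of an algebraic surface has index $2$ (see \cite{dJ}). The closest earlier results are those of Elencwajg-Narasimhan \cite{EN}, Huybrechts-Schr\"oer \cite{HS} and Schr\"oer \cite{Sc}, who represent unramified torsion Brauer classes on tori, $K3$ surfaces and elliptic surfaces by projective bundles. We borrow from them the use of finite monodromy and of hyperk\"ahler rotation. Here we have to allow ramification, and to control both the rank and the lift of the Brauer class to $H^2(S\backslash C,\Z/2)$.

Theorems \ref{conic}, \ref{main} and \ref{torus} are proved in Sections \ref{sectconic}, \ref{sectmain} and \ref{secttorus} respectively.

\section{Conic bundles over non-algebraic surfaces}\label{sectconic}
This section contains the proof of Theorem \ref{conic}. We refer to \cite{BHPV} for the classification of surfaces and for Kodaira's theory of elliptic fibrations. The algebraic dimension $a(S)$ is $0$ or $1$, and we begin with the first case.

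\begin{proposition}\label{zero}
Theorem \ref{conic} holds if $a(S)=0$. If moreover $S$ is minimal, then $f'$ can be taken to be a $\PP^1$-bundle over all of $S$.
\end{proposition}
\begin{proof}
Adding the exceptional curves to $C$, we reduce to the case when $S$ is minimal. Then $S$ is either a torus without curves, or a $K3$ surface whose curves form disjoint $ADE$ configurations. In both cases
$$H^3(S,S\backslash C;\Z/2)\cong H_1(C,\Z/2)=0,$$
so $u$ extends to $S$. Since $H^3(S,\Z)$ has no torsion, the extension is the reduction of a class $\lambda\in H^2(S,\Z)$.

Let $g$ be a Ricci-flat K\"ahler metric on $S$, which exists by \cite{Ya}. Adding to $\lambda$ twice an integral class, we may assume that the self-dual part $\lambda^+$ of its harmonic representative is not zero. The metric $g$ is hyperk\"ahler, so a positive multiple of $\lambda^+$ is the K\"ahler form $\omega_I$ of a $g$-parallel complex structure $I$. Anti-self-dual forms have type $(1,1)$ for all these complex structures. Hence $\lambda=c_1(H)$ for a holomorphic line bundle $H$ on $(S,I)$, and $\deg H=\int_S\lambda\wedge\omega_I>0$.

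The effective divisors on $(S,I)$ of degree at most $\deg H$ are parametrized by a compact analytic space \cite{Fu,Li}. So if $\Xi\subset S$ is a general finite set with sufficiently many points, none of these divisors contains all but one of the points of $\Xi$. As the canonical bundle is trivial, $\Xi$ satisfies the Cayley-Bacharach condition for $H$, and Serre's construction gives a locally free extension
$$0\to\OO\to E\to H\otimes\mathcal{I}_\Xi\to 0.$$
The bundle $E$ is $\omega_I$-stable. Indeed, an invertible subsheaf of degree at least $\frac12\deg H>0$ has no nonzero map to $\OO$. It would therefore map nontrivially to $H\otimes\mathcal{I}_\Xi$, and give an effective divisor of degree at most $\frac12\deg H$ through $\Xi$.

By the Donaldson-Uhlenbeck-Yau theorem \cite{UY}, $E$ has a Hermitian-Einstein metric. The induced connection on the associated $PU(2)$-bundle is anti-self-dual for $g$, so its curvature also has type $(1,1)$ for the original complex structure. This defines a holomorphic $\PP^1$-bundle on $S$ with Stiefel-Whitney class $\lambda$ mod $2$.
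\end{proof}

For the rest of this section $a(S)=1$. There is then an elliptic fibration $\pi:S\to B$ over a compact Riemann surface which contracts every curve of $S$. We enlarge $C$ so that
$$S^\circ:=S\backslash C=\pi^{-1}(B^\circ),$$
where $B^\circ\subset B$ is the complement of a nonempty finite set and $\pi$ is smooth over $B^\circ$. We are free to remove finitely many more points from $B^\circ$. There are two cases, according to the restriction of $u$ to a fiber.

\begin{proposition}\label{odd}
Theorem \ref{conic} holds if $a(S)=1$ and $u$ is nonzero on the fibers of $\pi$.
\end{proposition}
\begin{proof}
The manifold $S^\circ$ is aspherical, so $u$ corresponds to a central extension
$$1\to\langle z\rangle\to G\to\pi_1(S^\circ)\to 1,\qquad z^2=1.$$
Let $H\subset G$ be the preimage of the fundamental group $\Z^2$ of a fiber. The quotient $F=G/H=\pi_1(B^\circ)$ is free, so $G\cong H\rtimes F$. Our assumption on $u$ says that lifts $a,b\in H$ of a basis of $\Z^2$ have commutator $z$. Hence
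$$a\mapsto i,\qquad b\mapsto j,\qquad z\mapsto -1$$
defines a surjection of $H$ onto the quaternion group $Q_8\subset SU(2)$. Its kernel is generated by the elements $x^2z$ with $x$ not in the center of $H$. It is therefore invariant under all automorphisms of $H$, and $F$ acts on $Q_8$.

Every automorphism of $Q_8$ is conjugation by an element of the binary octahedral group in $SU(2)$. Choosing such an element for each free generator of $F$, we extend $H\to Q_8$ to a homomorphism $G\to SU(2)$ with finite image, which sends $z$ to $-1$. It induces a representation $\pi_1(S^\circ)\to PGL_2(\C)$ with finite image $G_0$, under which the extension $SL_2(\C)\to PGL_2(\C)$ pulls back to $G$. So the associated flat $\PP^1$-bundle has Stiefel-Whitney class $u$.

By the Grauert-Remmert extension theorem \cite{GR}, the corresponding $G_0$-cover of $S^\circ$ extends to a normal finite cover $S_1\to S$. We let $X'$ be a resolution of $(S_1\times\PP^1)/G_0$ which is an isomorphism over $S^\circ$.
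\end{proof}

In the remaining case we need to produce line bundles on covers of $S$. Let $J\to B$ be the Jacobian fibration of $\pi$. This is a projective elliptic surface with a zero section, whose fiber over $b\in B^\circ$ is $\Pic^0(\pi^{-1}(b))$. We also write $J$ for its generic fiber, an elliptic curve over $K=\C(B)$. The next lemma is surely known, and we include the argument because $S$ is not algebraic.

\begin{lemma}\label{line}
Let $B'\to B$ be a finite map of compact Riemann surfaces, $S'$ a resolution of $S\times_BB'$, and $Q\in J(\C(B'))$. Then there is a holomorphic line bundle $N$ on $S'$ whose restriction to the fiber over a general point $b\in B'$ is $Q(b)$.
\end{lemma}
\begin{proof}
The Jacobian fibration of $S'$ is birational to $J\times_BB'$, so we may assume that $B'=B$ and $S'=S$. Over $B^\circ$ we can view $Q$ as a section of $R^1\pi_*\OO_S^*$. Since $H^2(B,\OO_B^*)=0$, it is enough to extend this section to $B$. For this it suffices to find, over a small disc $\Delta$ around each point of $B\backslash B^\circ$, a divisor which induces $Q$ on the smooth fibers.

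Let $t$ be a coordinate on $\Delta$. After a base change $t=s^e$, the fibration acquires a section, and so it becomes bimeromorphic to the pullback of $J$. On the new fibration we thus have a divisor $D$ which induces $Q$, namely the difference of two sections. Let $\sigma$ generate the Galois group $\Z/e$. We work with germs along the central fiber, and ignore vertical divisors. The divisor $\sigma^*D-D$ is trivial on the smooth fibers, so it is the divisor of a meromorphic function $\varphi$. The product of the conjugates of $\varphi$ is then a meromorphic function of $t$. Every nonzero meromorphic germ in $t$ is the norm of a meromorphic germ in $s$, so we can rescale $\varphi$ to make this product $1$. By Hilbert's Theorem 90 we have $\varphi=\psi/\sigma^*\psi$ for a meromorphic function $\psi$. Then $D+\mathrm{div}(\psi)$ is invariant, and descends to the required divisor on $\pi^{-1}(\Delta)$.
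\end{proof}

The following argument is modeled on $2$-descent for elliptic curves.

\begin{proposition}\label{even}
Theorem \ref{conic} holds if $a(S)=1$ and $u$ is zero on the fibers of $\pi$.
\end{proposition}
\begin{proof}
Over $B^\circ$ the sheaf $R^1\pi_*\Z/2$ is the sheaf $J[2]$ of $2$-torsion sections of $J$. Since $B^\circ$ has the homotopy type of a graph, the Leray spectral sequence identifies the classes in $H^2(S^\circ,\Z/2)$ which vanish on the fibers with $H^1(B^\circ,J[2])$. By the Riemann existence theorem, $u$ is thus given by a Galois cocycle
$$\mathrm{Gal}(\overline{K}/K)\ni g\mapsto u_g\in J[2](\overline{K}).$$

The group $J[2]$ acts by translations on $J/\pm1\cong\PP^1$. Twisting $\PP^1$ by the cocycle gives a conic over $K$, which has infinitely many $K$-points by Tsen's theorem. Hence there is $P\in J(\overline{K})$ with $4P\neq0$ and
\begin{equation}\label{cocycle}
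gP=\ve(g)P+u_g,\qquad\ve(g)=\pm1,
\end{equation}
for all $g$. The point $Q=2P$ satisfies $gQ=\ve(g)Q$ and $Q\neq-Q$, so $\ve$ is a character. We shrink $B^\circ$ so that the field of definition of $P$ is unramified over it, and no branch of $4P$ vanishes anywhere on it.

If $\ve$ is trivial, let $N$ be the line bundle on $S$ attached to $Q$ by Lemma \ref{line}, and put $X'=\PP(\OO\oplus N)$.

Otherwise, let $B'\to B$ be the double cover defined by $\ve$. Let $S'$ be an equivariant resolution of $S\times_BB'$, with involution $\sigma$, and let $N$ be the line bundle on $S'$ attached to $Q$. The line bundle $N\otimes\sigma^*N$ is trivial on the general fiber, so it has a nonzero meromorphic section $s$ with vertical divisor. Multiplying $s$ by a function on $B'$, we can make it $\sigma$-invariant, by Hilbert's Theorem 90. Shrink $B^\circ$ so that $s$ has no zeros or poles over it. The formula
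$$N_x\ni v\mapsto s(x)/v\in N_{\sigma(x)}$$
defines a bimeromorphic involution of $\PP(\OO\oplus N)$ which covers $\sigma$, and which is biholomorphic and free over $B^\circ$. It acts holomorphically on its own graph, and we let $X'$ be a resolution of the quotient. Then $f':X'\to S$ is a conic bundle, smooth over $S^\circ$.

It remains to compute $w(f')$, which we do in both cases at once. Cover $B^\circ$ by discs $B_i$ with connected intersections, choose a branch $P_i$ of $P$ on $B_i$, and let $\mathcal{P}_i$ be the corresponding line bundle on $\pi^{-1}(B_i)$. Over $\pi^{-1}(B_i)$ we have
$$X'\cong\PP(\OO\oplus\mathcal{P}_i^2)\cong\PP(W_i),\qquad W_i=\mathcal{P}_i^{-1}\oplus\mathcal{P}_i,$$
so $W_i$ is a lift of the structure group to $SL_2(\C)$. Over $B_i\cap B_j$ two such lifts differ by a flat line bundle $\tau_{ij}$ with monodromy $\pm1$, so that $W_j\cong W_i\otimes\tau_{ij}$. The obstruction $w(f')\in H^1(B^\circ,J[2])$ is the class of the cocycle $(\tau_{ij})$. Restricting to a fiber gives
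$$\{P_j,-P_j\}=\{P_i+\tau_{ij},-P_i+\tau_{ij}\}.$$
On the other hand \eqref{cocycle} says that $P_j=\pm P_i+u_{ij}$, for a \v{C}ech cocycle $(u_{ij})$ which represents $u$. Since $4P_i\neq0$, the signs in these two expressions for $P_j$ must agree. Thus $\tau_{ij}=u_{ij}$, and $w(f')=u$.
\end{proof}

Propositions \ref{zero}, \ref{odd} and \ref{even} together prove Theorem \ref{conic}.

\section{Uniruled threefolds}\label{sectmain}
We now turn to Theorem \ref{main}. On compact manifolds we identify homology and cohomology by Poincar\'e duality. We will use twice the following fact. If $M$ is a compact complex $n$-fold and $A\subset M$ is an analytic subset of dimension at most $1$, then
\begin{equation}\label{supp}
H^{2n-2}(M,M\backslash A;\Z)\cong H_2(A,\Z),
\end{equation}
so a class in $H^{2n-2}(M,\Z)$ which vanishes on $M\backslash A$ is the class of a $1$-cycle.

Our first lemma allows us to blow up $X$.

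\begin{lemma}\label{modif}
Let $\mu:\tilde{X}\to X$ be a bimeromorphic morphism of compact K\"ahler threefolds. If every class in $\Hdg^4(\tilde{X},\Z)$ has the form \eqref{dec}, then so does every class in $\Hdg^4(X,\Z)$.
\end{lemma}
\begin{proof}
Write $\mu^*\gamma=c_2(\tilde{V})+[\tilde{Z}]$ and put $V=(\mu_*\tilde{V})^{**}$. There is an analytic subset $A\subset X$ of dimension at most $1$ such that over $X\backslash A$ the map $\mu$ is an isomorphism and $\tilde{V}$ is locally free. Then $\mu_*c_2(\tilde{V})-c_2(V)$ vanishes on $X\backslash A$, so it is the class of a $1$-cycle by \eqref{supp}. Since $\gamma=\mu_*\mu^*\gamma$, we are done.
\end{proof}

The next two lemmas compare $1$-cycles on a conic bundle and on its base.

\begin{lemma}\label{kernel}
Let $f:X\to S$ be a conic bundle. After replacing $S$ and $X$ by suitable iterated blowups with smooth centers, every class in the kernel of $f_*:H_2(X,\Z)\to H_2(S,\Z)$ is the class of a $1$-cycle.
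\end{lemma}
\begin{proof}
For $U\subset S$ open, write $X_U=f^{-1}(U)$. The coherent sheaf $f_*K_X^{-1}$ has rank $3$, and its local sections embed the general fiber as a plane conic. Diagonalizing the equation over the field of meromorphic germs, we see that every point of $S$ has a neighborhood $U$ such that $X_U$ is bimeromorphic over $U$ to
$$\{ax^2+by^2=z^2\}\subset U\times\PP^2,$$
for some nonzero holomorphic functions $a,b$ on $U$. Cover $S$ by relatively compact open subsets of finitely many such neighborhoods. After finitely many point blowups of $S$, all the divisors $\{ab=0\}$ have normal crossings over these subsets. We then blow up $X$ to make $f$ holomorphic again.

Now at every point of $S$ there are local coordinates $(s,t)$ in which $a$ and $b$ are monomials times units. Units are squares, so the quaternion algebra $(a,b)$ over the field of meromorphic germs is either split or isomorphic to $(s,t)$. It follows that for every small bidisc $U$ around the point, $X_U$ is bimeromorphic over $U$ to one of
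$$Y=U\times\PP^1,\qquad Y=\{sx^2+ty^2=z^2\}\subset U\times\PP^2.$$
Both are smooth, and both deformation retract onto their reduced central fiber $\PP^1$. In the second case one uses the maps $(s,t,[x:y:z])\mapsto(r^2s,r^2t,[x:y:rz])$ for $0\leq r\leq1$. So $Y$ has the following property:
\begin{equation}\label{prop}
H_1(Y,\Z)=0,\text{ and }H_2(Y,\Z)\text{ is generated by compact curves.}
\end{equation}

Property \eqref{prop} is preserved by blowing up a smooth center. Indeed, $H_1$ does not change, and the kernel of the map on $H_2$ is generated by lines in the fibers. Moreover every compact curve lifts with degree one, either as a strict transform or as a section of the exceptional ruled surface. By Hironaka's theorem, after shrinking $U$ there is a finite sequence of such blowups $\tilde{Y}\to Y$ with a proper bimeromorphic morphism $\tilde{Y}\to X_U$. A proper map of degree one between oriented manifolds is surjective on integral homology, so $X_U$ satisfies \eqref{prop}.

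Let $M=\Q/\Z$, so that $H^i(\cdot,M)=\mathrm{Hom}(H_i(\cdot,\Z),M)$. We have $f_*M=M$, and $R^1f_*M=0$ by \eqref{prop}. The Leray spectral sequence gives an exact sequence
$$H^2(S,M)\to H^2(X,M)\to H^0(S,R^2f_*M).$$
Let $\varphi:H_2(X,\Z)\to M$ be a homomorphism which vanishes on all curves. By \eqref{prop} its image in $H^0(S,R^2f_*M)$ is zero. Hence $\varphi$ factors through $f_*$, and so it vanishes on $\ker f_*$. Homomorphisms to $M$ separate the elements of any abelian group, so $\ker f_*$ lies in the subgroup generated by curves.
\end{proof}

\begin{lemma}\label{lift}
Let $f:X\to S$ be a conic bundle and $\Gamma\subset S$ an irreducible curve. Then there is a curve $\Gamma'\subset X$ with $f_*[\Gamma']=[\Gamma]$.
\end{lemma}
\begin{proof}
The preimage of a general small disc transverse to $\Gamma$ is a smooth surface, fibered over the disc with general fiber $\PP^1$. So the reduced fiber of $f$ over a general point of $\Gamma$ is a nodal tree of smooth rational curves. Over a Zariski open subset of $\Gamma$ these curves form a topologically locally trivial family, and the monodromy acts on the dual tree. This action fixes the center of the tree, which is an edge or a vertex.

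If it fixes an edge, the corresponding nodes trace out a component $\Gamma'$ of the singular locus of $f^{-1}(\Gamma)_{\mathrm{red}}$ which has degree one over $\Gamma$. If it fixes a vertex, then $f^{-1}(\Gamma)$ has an irreducible component whose general fiber over $\Gamma$ is a single $\PP^1$. A resolution of this component is a ruled surface over the normalization of $\Gamma$. It has a section, and we let $\Gamma'$ be its image in $X$.
\end{proof}

The sheaf $V$ will first be constructed over a Zariski open set. To extend it we use the following observation.

\begin{lemma}\label{root}
Let $Y$ be a connected complex manifold, $D\subset Y$ a proper analytic subset and $\Lambda$ a holomorphic line bundle on $Y$. If $c_1(\Lambda)$ vanishes in $H^2(Y\backslash D,\Z/2)$, then there is a holomorphic line bundle $M$ on $Y$ with $M^2\cong\Lambda$ on $Y\backslash D$.
\end{lemma}
\begin{proof}
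The Kummer sequence gives a line bundle $M^\circ$ on $Y\backslash D$ with an isomorphism $(M^\circ)^2\cong\Lambda$. Let $M$ be the sheaf on $Y$ of sections of $M^\circ$ whose square is a locally bounded section of $\Lambda$ near $D$. On an open set $U$ where $\Lambda$ has a frame, the square roots of this frame form an unramified double cover of $U\backslash D$. By \cite{GR} it extends to a normal finite cover $p:\tilde{U}\to U$, and by Riemann's extension theorem $M|_U$ is the anti-invariant part of $p_*\OO_{\tilde{U}}$. So $M$ is reflexive of rank one, and hence it is a line bundle.
\end{proof}

We come to the main step.

\begin{proposition}\label{key}
Let $f:X\to S$ be a conic bundle over a non-algebraic compact K\"ahler surface, and $L$ a holomorphic line bundle on $S$. Then there is a reflexive sheaf $V$ of rank two on $X$ such that $f_*c_2(V)-c_1(L)\in H^2(S,\Z)$ is the class of a divisor.
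\end{proposition}
\begin{proof}
By Theorem \ref{conic} there are a conic bundle $f':X'\to S$ and a proper analytic subset $C\subset S$ such that $f$ and $f'$ are smooth over $S^\circ=S\backslash C$, and
\begin{equation}\label{w}
w(f)+w(f')+c_1(L)=0\quad\text{in }H^2(S^\circ,\Z/2).
\end{equation}
Let $Y$ be a resolution of the component of $X\times_SX'$ which dominates $S$, chosen to be an isomorphism over $S^\circ$. Let $q:Y\to X$ be the projection, and consider the line bundle
$$\Lambda=K_Y^{-1}\otimes q^*f^*(K_S\otimes L).$$
On a $\PP^1$-bundle, the first Chern class of the relative tangent bundle reduces mod $2$ to the pullback of the Stiefel-Whitney class. So \eqref{w} shows that $c_1(\Lambda)$ vanishes mod $2$ over $S^\circ$. By Lemma \ref{root} there is a line bundle $M$ on $Y$ with $M^2\cong\Lambda$ over $S^\circ$. It has bidegree $(1,1)$ on the fibers $\PP^1\times\PP^1$. Therefore
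$$V=(q_*M)^{**}$$
is reflexive of rank two, and is locally free over $S^\circ$.

By \eqref{supp}, it is enough to show that $f_*c_2(V)=c_1(L)$ in $H^2(S^\circ,\Z)$. Let $\Sigma$ be the $2$-skeleton of a triangulation of $S^\circ$. The restriction $H^2(S^\circ,\Z)\to H^2(\Sigma,\Z)$ is injective, and integration along the fibers commutes with restriction, so we may compute over $\Sigma$.

Since $H^3(\Sigma,\Z)=0$, over $\Sigma$ the two $\PP^1$-bundles are the bundles of lines in topological complex vector bundles $W$ and $W'$ of rank two. Put $a=c_1(W)$ and $a'=c_1(W')$, and let $h,h'$ be the first Chern classes of the two bundles $\OO(1)$. The relative tangent bundles have first Chern classes $2h+a$ and $2h'+a'$, and
$$f_*h=1,\qquad f_*h^2=-a.$$
As a continuous family of holomorphic line bundles on the fibers, $M$ is isomorphic over $\Sigma$ to $\OO(1,1)\otimes M_0$ for a line bundle $M_0$ on $\Sigma$. Write $m=c_1(M_0)$. The relation $M^2\cong\Lambda$ reads
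$$2(h+h'+m)=(2h+a)+(2h'+a')+c_1(L),$$
that is, $2m=a+a'+c_1(L)$. Over $\Sigma$ we also have $V\cong\OO(1)\otimes M_0\otimes W'^*$, and so
$$c_2(V)=(h+m)^2-a'(h+m).$$
We conclude that $f_*c_2(V)=-a+2m-a'=c_1(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The MRC fibration of $X$ (see \cite{Ca}) has a base of dimension at most $2$, since $X$ is uniruled. If this dimension is $0$ or $1$ then $H^{2,0}(X)=0$, see \cite[Section 2]{TZ}, and $X$ is projective by Kodaira's theorem. In this case $\gamma$ is the class of a $1$-cycle by Voisin's theorem \cite{V2}, and we take $V=\OO_X^{\oplus2}$.

Otherwise the general fiber is $\PP^1$, and the base is bimeromorphic to a compact K\"ahler surface $S$. Blowups of $X$ with smooth centers are K\"ahler. By Lemma \ref{modif} we may therefore assume that there is a conic bundle $f:X\to S$ which satisfies the conclusion of Lemma \ref{kernel}.

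The class $f_*\gamma\in H^2(S,\Z)$ is a Hodge class, so it equals $c_1(L)$ for a holomorphic line bundle $L$. If $S$ is algebraic put $V=\OO_X^{\oplus2}$, and if not let $V$ be given by Proposition \ref{key}. In either case
$$f_*(\gamma-c_2(V))=\sum_in_i[\Gamma_i]$$
for some irreducible curves $\Gamma_i\subset S$ and integers $n_i$. Let $\Gamma_i'\subset X$ be the curves given by Lemma \ref{lift}. Then $\gamma-c_2(V)-\sum_in_i[\Gamma_i']$ lies in the kernel of $f_*$, so it is the class of a $1$-cycle. This proves \eqref{dec}.
\end{proof}

\section{Complex tori}\label{secttorus}
Finally we prove Theorem \ref{torus}. Let $\theta$ be a unimodular alternating form on $\Z^6$, viewed as a class in $H^2(\R^6/\Z^6,\Z)$. The complex structures on $\R^6$ for which $\theta$ has type $(1,1)$ and signature $(2,1)$ form a conjugacy class $\mathcal{D}\cong Sp(6,\R)/U(2,1)$ in $Sp(6,\R)$. Let $T$ be the complex torus defined by a very general point of $\mathcal{D}$.

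\begin{lemma}\label{hodge}
We have $\Hdg^2(T,\Z)=\Z\theta$ and $\Hdg^4(T,\Z)=\Z\,\theta^2/2$. The number $\int_T\theta^2\wedge\omega$ takes both signs as $\omega$ varies among K\"ahler classes, and $T$ contains no curves and no surfaces.
\end{lemma}
\begin{proof}
A class of degree $2$ has type $(1,1)$ exactly when it is invariant under the complex structure. The elements of $\mathcal{D}$ generate a noncentral normal subgroup of $Sp(6,\R)$, hence the whole group. So a rational class which has type $(1,1)$ at every point of $\mathcal{D}$ is a multiple of $\theta$, and any other rational class has type $(1,1)$ only on a proper real analytic subset. This gives $\Hdg^2(T,\Z)=\Z\theta$. Since $\theta$ is nondegenerate, the product with $\theta$ is an isomorphism $H^2(T,\Q)\to H^4(T,\Q)$ which respects the Hodge decompositions. The class $\theta^2/2$ is integral and indivisible, so it generates $\Hdg^4(T,\Z)$.

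In suitable linear coordinates, $\theta$ is a diagonal form with entries $(1,1,-1)$. If $\omega$ is diagonal with positive entries $(t_1,t_2,t_3)$, then $\int_T\theta^2\wedge\omega$ and $\int_T\theta\wedge\omega^2$ are positive multiples of
$$t_3-t_1-t_2\qquad\text{and}\qquad t_2t_3+t_1t_3-t_1t_2.$$
Each of these takes both signs. Hence no multiple of $\theta^2$ or of $\theta$ is the class of a subvariety.
\end{proof}

As in \cite{V1}, we control the coherent sheaves on $T$ with the theorem of Bando-Siu \cite[Corollary 3]{BS}. It says that an $\omega$-stable reflexive sheaf $E$ of rank $r$ on a compact K\"ahler $n$-fold satisfies
\begin{equation}\label{bog}
\int\left(2rc_2(E)-(r-1)c_1(E)^2\right)\wedge\omega^{n-2}\geq0,
\end{equation}
and that if equality holds then $E$ is locally free and projectively flat.

\begin{proof}[Proof of Theorem \ref{torus}]
If $L$ is a line bundle with $c_1(L)=\theta$, then $\theta^2=c_2(L\oplus L)\in A(T)$. By Lemma \ref{hodge} it remains to show that $c_2(E)\in\Z\theta^2$ for every coherent sheaf $E$ on $T$.

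Products of first Chern classes lie in $\Z\theta^2$, so $c_2$ modulo $\Z\theta^2$ is additive in exact sequences. Torsion sheaves have finite support by Lemma \ref{hodge}, so they have $c_1=c_2=0$. Filtering $E$ and taking double duals, we may therefore assume that $E$ is reflexive of rank $r\geq1$, and has no subsheaf of rank strictly between $0$ and $r$.

Such a sheaf is stable with respect to every K\"ahler class. The class $2rc_2(E)-(r-1)c_1(E)^2$ is a multiple of $\theta^2$, so \eqref{bog} and Lemma \ref{hodge} force it to vanish. Thus $E$ is a projectively flat vector bundle, and
$$\mathrm{ch}(E)=r\exp\left(\frac{p}{q}\,\theta\right)$$
for some coprime integers $p,q$ with $q>0$. Since $\int_T\theta^3/6=\pm1$, the Riemann-Roch theorem gives $\chi(T,E)=\pm rp^3/q^3$. This is an integer, so $r=kq^3$ for some integer $k$. It follows that
$$c_2(E)=\frac{c_1(E)^2}{2}-\mathrm{ch}_2(E)=\left(k^2p^2q^4-kp^2q\right)\frac{\theta^2}{2}.$$
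Both $k^2p^2q^4$ and $kp^2q$ have the parity of $kpq$, so their difference is even, and $c_2(E)\in\Z\theta^2$.
\end{proof}

We end with two comments on the sharpness of Theorem \ref{main}.

\begin{remark}
The sheaf $V$ cannot be replaced by sums of line bundles. Let $S$ be a $K3$ surface with $\Pic(S)=\Z L$ and $L^2=-4$, so that $S$ has no curves. By Proposition \ref{zero} there is a $\PP^1$-bundle $f:X\to S$ with $w(f)$ different from $0$ and from $c_1(L)$ mod $2$, and $X$ is K\"ahler. No line bundle on $X$ has odd degree on the fibers, since otherwise $w(f)$ would be the reduction of a class in $\Pic(S)$. So $\Pic(X)$ is generated by $K_X$ and $f^*L$. As $f_*c_1(X)^2=0$, all curves and all products of first Chern classes push forward to even multiples of $c_1(L)$. The Hodge class $c_2(V)$ from Proposition \ref{key} pushes forward to $c_1(L)$ itself.
\end{remark}

\begin{remark}
Theorem \ref{main} has no analogue for uniruled fourfolds, even projective ones: the product of one of Koll\'ar's threefolds with $\PP^1$ has a non-algebraic integral Hodge class of degree $4$. Theorem \ref{conic} is also special to surfaces. See Hotchkiss \cite{Ho} for the indices of Brauer classes on general complex tori of dimension at least $3$.
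\end{remark}

\end{document}
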